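\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\As}{\mathcal A\mathrm s}
\newcommand{\Com}{\mathcal C\mathrm{om}}
\newcommand{\Ai}{\mathcal A_\infty}
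\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sU}{\mathsf U}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\coEnd}{\mathrm{coEnd}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\B}{\mathrm B}
\newcommand{\Sy}{\mathbb S}
\newcommand{\inv}{[\mathsf{Q.iso}^{-1}]}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\colim}{colim}

\title{Rectification of coalgebras beyond cofibrant operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N70, 18M70, 18N40, 16T15}

\begin{document}

\begin{abstract}
Petersen, Roca i Lucio and Yalin showed that strict coalgebras over a cofibrant dg operad present the $\infty$-category of homotopy coherent coalgebras. We replace cofibrancy by a weaker condition, \emph{Morita cofibrancy}, and prove that it is necessary and sufficient for rectification to hold over every symmetric monoidal dg category. It is satisfied by models with strict counits and by models with strict group actions. For reduced monomial operads we also settle the question over the ground field alone: rectification holds exactly when each generator is the root of finitely many generators of the minimal model. For arbitrary operads there is no effective test, since rectifiability of a finitely presented operad over $\mathbb Q$ is undecidable.
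\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rectification of coalgebras}
Let $\PP$ be a dg operad over a field $\kk$. A \emph{$\PP$-coalgebra} is a chain complex $C$ with operations $\Delta_p\colon C\to C^{\otimes n}$, for $p\in\PP(n)$, that compose strictly as they do in $\PP$. No conilpotence is required. One can invert the quasi-isomorphisms between such objects. One can also pass to the enriched $\infty$-operad $\mathscr P$ presented by $\PP$ and consider its coalgebras in the derived $\infty$-category $\mathbf D(\kk)$. Petersen, Roca i Lucio and Yalin define the second theory and compare it with the first.

\begin{theorem}[{\cite[Theorem C]{PRY}}]\label{thm:PRY}
If $\PP$ is cofibrant, then $\PP\text{-}\mathsf{coalg}\,\inv\simeq\mathbf{Coalg}_{\mathscr P}(\mathbf D(\kk))$.
\end{theorem}

A statement of this kind had been conjectured by Le Grignou and Lejay \cite{LL}. Some hypothesis is needed: the conclusion fails for the associative operad, as noted in the introduction of \cite{PRY2}. Cofibrancy is a severe one, however. It excludes a strict counit, a strict action of a non-trivial finite group, and indeed any relation among the generators. In this paper we ask which operads satisfy the conclusion of Theorem~\ref{thm:PRY}.

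\begin{definition}\label{def:rect}
Let $\pi\colon\QQ\to\PP$ be a cofibrant resolution. The operad $\PP$ is \emph{rectifiable} if restriction along $\pi$ is an equivalence
\[
\res\colon\PP\text{-}\mathsf{coalg}\,\inv\longrightarrow\QQ\text{-}\mathsf{coalg}\,\inv .
\]
\end{definition}

By Theorem~\ref{thm:PRY} the target is $\mathbf{Coalg}_{\mathscr P}(\mathbf D(\kk))$, so this is the notion of \cite[\S1.4]{PRY}. We use Theorem~\ref{thm:PRY} only for this translation.\footnote{We keep the two apart because we could not follow the full faithfulness asserted in \cite[\S4.4.2]{PRY}: the homotopy equalizer of two null maps has an additional loop space factor.}

\subsection{Main results}
Definition~\ref{def:rect} makes sense when chain complexes are replaced by cell modules over a \emph{base}, by which we mean a small symmetric monoidal dg category. The base $\kk$ gives chain complexes, and a commutative dg algebra gives its semi-free modules. There is a base $\sU(\PP)$ freely generated by a $\PP$-coalgebra $T_\PP$. Extension of scalars along $\pi$ gives a functor $\pi_!$ from cell modules over $\sU(\QQ)$ to cell modules over $\sU(\PP)$.

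\begin{definition}\label{def:morita}
The operad $\PP$ is \emph{Morita cofibrant} if there is a $\PP$-coalgebra $E$ over $\sU(\QQ)$ such that $\pi_!E$ and $T_\PP$ are equivalent $\PP$-coalgebras.
\end{definition}

If $\PP$ is cofibrant, then $\pi$ has a section and one can take $E=T_\QQ$. The definition allows more room: $E$ may be any twisted sum of tensor powers of $T_\QQ$. Our main theorem says that this is exactly the room available.

\begin{theoremintro}\label{thm:A}
For a dg operad $\PP$ over a field, the following are equivalent.
\begin{enumerate}
\item $\PP$ is Morita cofibrant.
\item $\PP$ is rectifiable over every base.
\item Over every base, $\res$ is a bijection on equivalence classes of coalgebras.
\item $\PP$-coalgebras lift, up to equivalence, along every trivial fibration of bases.
\end{enumerate}
In this case the inverse of $\res$ is a functor $X\mapsto E[X]$, where $E[X]$ is, as a graded object, a direct sum of shifted tensor powers of $X$. In particular, the conclusion of Theorem~\ref{thm:PRY} holds for every Morita cofibrant operad.
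\end{theoremintro}

The class of Morita cofibrant operads is much larger than that of cofibrant operads.

\begin{theoremintro}\label{thm:B}
An operad $\PP$ is Morita cofibrant in each of the following cases.
\begin{enumerate}
\item $\PP$ is unitary and its positive arity part $\PP_{>0}$ is a cell operad.
\item $\PP(0)=0$ and $\PP_{\geq2}$ is a cell right $\PP$-module. The dg algebra $\PP(1)$ is arbitrary.
\end{enumerate}
\end{theoremintro}

For monomial operads we obtain a complete answer over the ground field, with no restriction on the number of generators or relations. The bar construction of such an operad splits as a sum indexed by tree monomials. We call a monomial \emph{essential} if its summand has non-zero homology, that is, if it contributes a generator to the minimal model.

\begin{theoremintro}\label{thm:C}
Let $\PP$ be a planar operad with generators of arity at least two and monomial relations. The following are equivalent.
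\begin{enumerate}
\item $\PP$ is rectifiable over $\kk$.
\item $\PP$ is Morita cofibrant.
\item Every generator is the root of only finitely many essential monomials.
\end{enumerate}
\end{theoremintro}

One might hope that Theorem~\ref{thm:C} extends to all operads, or at least that the base $\kk$ suffices in Theorem~\ref{thm:A}. Neither is true.

\begin{theoremintro}\label{thm:D}
\leavevmode
\begin{enumerate}
\item The planar operad with two binary generators and the relation $\mu\circ_1\nu=\mu\circ_2\nu$ has a cofibrant resolution with three cells, but it is not rectifiable.
\item There are operads which are rectifiable over $\kk$ and not Morita cofibrant.
\item No algorithm decides whether a finitely presented operad over $\mathbb Q$ is rectifiable.
\end{enumerate}
\end{theoremintro}

\subsection{Some ideas of the proofs}
A $\PP$-coalgebra $E$ over $\sU(\QQ)$ is a formula that turns $\QQ$-coalgebras into $\PP$-coalgebras. An equivalence between two formulas is an equivalence between the functors they define. This reduces Theorem~\ref{thm:A} to a question about a single object. Twisted sums of tensor powers of a universal algebra were used in a similar spirit by Yalin \cite{Yal16}. Our lifting lemma uses the endomorphism operads of diagrams of \cite{BM,Fre10}.

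To find $E$, we look for a resolution of $\PP$ as a right $\QQ$-module which has finitely many cells and on which $\PP$ still acts strictly from the left. For a monomial operad, we filter $\PP$ by the shape of a monomial near its root. The relations then hold on the resolution for reasons of support. Such filtrations appear in work of Khoroshkin and Piontkovski on generating series \cite{KP}. When one finite filtration is not enough, we glue the resolutions over the nerve of the poset of all of them.

For the converse in Theorem~\ref{thm:C} we use Massey products. In a strict coalgebra, their complexity is controlled by finitely many tensors. In a homotopy coalgebra it need not be. We measure complexity by Naslund's partition rank \cite{Nas}.

\subsection{Applications and perspectives}
By Theorem~\ref{thm:B}, strictly counital $\Ai$-coalgebras are rectifiable. More generally, every unitary operad has a rectifiable model with a strict counit, and every semidirect product $\OO\rtimes H$ with $\OO$ reduced has a rectifiable model in which $H$ acts strictly. This covers counital $\mathbb E_n$-coalgebras for $1\leq n\leq\infty$, and Batalin--Vilkovisky coalgebras with a strictly square-zero operator.

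The point-set model for chains in \cite[Theorem D]{PRY} replaces the Barratt--Eccles operad $\EE$ by a cofibrant resolution. Corollary~\ref{cor:BE} shows that $\EE$ itself does not model all $\mathbb E_\infty$-coalgebras. Thus the counit can be kept strict, but coassociativity cannot.

The examples in parts (2) and (3) of Theorem~\ref{thm:D} have operations of arity zero. We do not know whether every \emph{reduced} operad that is rectifiable over $\kk$ is Morita cofibrant.

\subsection*{Conventions}
\begin{itemize}
\item The field $\kk$ has arbitrary characteristic. Complexes are unbounded and homologically graded, and $[-,-]$ denotes a complex of maps. Koszul signs are left implicit. A \emph{trivial fibration} of complexes, modules or operads is a surjective quasi-isomorphism.
\item A \emph{cell operad} is built from the unit operad by a transfinite sequence of attachments of free $\Sy_n$-orbits of generators. Cofibrant operads are the retracts of cell operads; they lift against trivial fibrations. A \emph{cofibrant resolution} is a trivial fibration with cofibrant source.
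\item An operad is \emph{reduced} if $\PP(0)=0$ and $\PP(1)=\kk$. We then write $\overline\PP=\PP_{\geq2}$, and $\B\PP$ for the bar construction \cite{LV}. It is \emph{unitary} if $\PP(0)=\kk u$ and $\PP(1)=\kk$. Planar operads and their modules are viewed as symmetric ones by induction to $\Sy_n$.
\item Two coalgebras are \emph{equivalent}, written $X\simeq Y$, if they become isomorphic after inverting quasi-isomorphisms.
\item Coalgebras in chain complexes over a cofibrant operad form a model category whose cofibrations are the injections. A quasi-isomorphism of cofibrant operads induces an equivalence of the localizations. See \cite[\S2.5]{PRY}, and also \cite{LL,Yal14}. Hence Definition~\ref{def:rect} does not depend on $\QQ$.
\end{itemize}

\section{Universal coalgebras and rectification over every base}

In this section we set up coalgebras over a base, show that those over a cofibrant operad are insensitive to resolving the base, and deduce Theorem~\ref{thm:A}.

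\subsection{Cell modules}
A module over a base $\sA$ is a dg functor $\sA^{\mathrm{op}}\to\mathsf{Ch}(\kk)$. Modules are tensored by Day convolution. An inclusion $E'\subset E$ is \emph{cellular} if $E$ is obtained from $E'$ by a transfinite sequence of attachments of shifted representable modules. We write $\Cell(\sA)$ for the category of \emph{cell modules}, those for which $0\subset E$ is cellular. It is closed under tensor products and under extensions that split as graded modules.

We use two standard facts, see \cite{Kel}. A quasi-isomorphism of cell modules is a homotopy equivalence. If $E'\subset E$ is cellular and $F\to F'$ is a trivial fibration of modules, then
\begin{equation}\label{eq:corner}
[E,F]\longrightarrow[E',F]\times_{[E',F']}[E,F']\quad\text{is a trivial fibration.}
\end{equation}

A \emph{$\PP$-coalgebra over $\sA$} is a cell module $C$ with a map of operads $\PP\to\coEnd_C$, where $\coEnd_C(n)=[C,C^{\otimes n}]$. These form a category $\Coalg_\PP(\sA)$. We call $\PP$ \emph{rectifiable over $\sA$} if $\res\colon\Coalg_\PP(\sA)\inv\to\Coalg_\QQ(\sA)\inv$ is an equivalence. Every complex of vector spaces is a cell module, so for $\sA=\kk$ this is Definition~\ref{def:rect}.

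A symmetric monoidal dg functor $\phi\colon\sA\to\sB$ induces a symmetric monoidal functor $\phi_!$ on cell modules, left adjoint to restriction of scalars $\phi^*$. We call $\phi$ a \emph{trivial fibration} if it is surjective on objects and a trivial fibration on all complexes of maps. In that case $F\to\phi^*\phi_!F$ is a trivial fibration for representable $F$, hence for all cell modules. There are three consequences.
\begin{itemize}
\item The functor $\phi_!$ reflects quasi-isomorphisms.
\item The map $[E,F]\to[\phi_!E,\phi_!F]$ is a trivial fibration, by \eqref{eq:corner}.
\item Every cell $\sB$-module is isomorphic to some $\phi_!E$, since attaching cycles can be lifted one at a time.
\end{itemize}

\subsection{Lifting coalgebras over a cofibrant operad}

\begin{lemma}\label{lem:cyl}
Let $\QQ$ be cofibrant and $\phi\colon\sA\to\sB$ a trivial fibration. Let $E_0,E_1$ be $\QQ$-coalgebras over $\sA$, and $f\colon E_0\to E_1$ a map of modules such that $\phi_!f$ is a morphism of coalgebras. Then the mapping cylinder $E$ of $f$ has a $\QQ$-coalgebra structure for which $E_0\to E\leftarrow E_1$ are morphisms.
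\end{lemma}

\begin{proof}
Put $E'=E_0\oplus E_1$ and $Y=\phi_!E_1$. The inclusion $E'\subset E$ is cellular. The projection $g\colon\phi_!E\to Y$ is a split surjective homotopy equivalence, and its restriction to $\phi_!E'$ is a morphism of coalgebras.

Let $\OO\subset\coEnd_{E'}\times\coEnd_E\times\coEnd_Y$ be the operad of triples of operations that commute with the inclusion and with $g$. Let $\OO'\subset\coEnd_{E'}\times\coEnd_Y$ be the operad of pairs that commute with $\phi_!E'\to Y$. The projection $\OO(n)\to\OO'(n)$ is a pullback of the map \eqref{eq:corner} for $E'\subset E$ and the trivial fibration $E^{\otimes n}\to\phi^*(Y^{\otimes n})$. So $\OO\to\OO'$ is a trivial fibration, and the given map $\QQ\to\OO'$ lifts to $\OO$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\QQ$ be cofibrant.
\begin{enumerate}
\item Equivalent $\QQ$-coalgebras are connected by a zigzag of quasi-isomorphisms.
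\item If $\phi$ is a trivial fibration of bases, then $\phi_!$ is a bijection on equivalence classes of $\QQ$-coalgebras.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem:cyl} with $\phi=\mathrm{id}$, the mapping cylinder of a morphism of coalgebras is a coalgebra. Given a span $X\xleftarrow{\sim}Z\to Y$, glue the two mapping cylinders along $Z$. This gives a cospan of coalgebras $X\to D\xleftarrow{\sim}Y$ that induces the same map in the derived category of modules. Any zigzag can therefore be shortened to a single cospan without changing that map. If the zigzag represents an equivalence, both legs of the cospan are quasi-isomorphisms.

(2) A $\QQ$-coalgebra over $\sB$ has underlying module of the form $\phi_!E$. Its structure lifts along the trivial fibration $\coEnd_E\to\coEnd_{\phi_!E}$. This proves surjectivity, and it lets us lift all the terms of a zigzag. By (1), injectivity is reduced to the case of a single quasi-isomorphism of coalgebras $\phi_!E_0\to\phi_!E_1$. Lift it to a map of modules $f$, which is again a quasi-isomorphism, and apply Lemma~\ref{lem:cyl}.
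\end{proof}

\subsection{The universal coalgebra}
The base $\sU(\PP)$ is the opposite of the prop generated by $\PP$. Its objects are the natural numbers, and
\[
\sU(\PP)(m,n)=\bigoplus_{f\colon\underline n\to\underline m}\ \bigotimes_{i=1}^m\PP(f^{-1}(i)),\qquad\underline n=\{1,\dots,n\}.
\]
Let $T_\PP$ be the module represented by $1$. Then $T_\PP^{\otimes n}$ is represented by $n$ and $\coEnd_{T_\PP}=\PP$, so $T_\PP$ is a $\PP$-coalgebra. By the K\"unneth formula, a cofibrant resolution $\pi$ induces a trivial fibration $\sU(\QQ)\to\sU(\PP)$, which we also call $\pi$. We have $\pi_!T_\QQ=\res T_\PP$. Any two cofibrant resolutions admit maps over $\PP$ in both directions, so Definition~\ref{def:morita} does not depend on $\QQ$.

A $\PP$-coalgebra $C$ over $\sA$ defines a symmetric monoidal dg functor $n\mapsto C^{\otimes n}$ on $\sU(\PP)$. For $E\in\Cell(\sU(\PP))$ put
\[
E[C]=\int^{n}E(n)\otimes C^{\otimes n}.
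\]
This is natural in $C$, and it is a symmetric monoidal dg functor of $E$. So a coalgebra structure on $E$, over any operad, induces one on $E[C]$. We have $T_\PP[C]=C$, and $(\pi_!E)[C]=E[\res C]$ for $E$ over $\sU(\QQ)$.

The cell filtration of $E$ gives a filtration of $E[C]$, split as graded modules, whose quotients are shifted tensor powers of $C$. Hence $E[C]$ is a cell module, and $E[-]$ preserves quasi-isomorphisms. A quasi-isomorphism in the variable $E$ is a homotopy equivalence, so it is preserved too. It follows that equivalent coalgebras $E\simeq E'$ define equivalent functors $E[-]\simeq E'[-]$ between the localizations.

\subsection{Proof of Theorem~\ref{thm:A}}
Assume (1), and let $E$ be as in Definition~\ref{def:morita}. For any base $\sA$ we get a functor $E[-]\colon\Coalg_\QQ(\sA)\to\Coalg_\PP(\sA)$. After localization,
\[
E[\res(-)]=(\pi_!E)[-]\simeq T_\PP[-]=\mathrm{id}.
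\]
Moreover $\pi_!\res E\simeq\res T_\PP=\pi_!T_\QQ$. Proposition~\ref{prop:lift} gives $\res E\simeq T_\QQ$, and therefore
\[
\res(E[-])=(\res E)[-]\simeq T_\QQ[-]=\mathrm{id}.
\]
This proves (2) and the description of the inverse. Clearly (2) implies (3).

Assume (3). Let $\phi\colon\sA\to\sB$ be a trivial fibration and $Y$ a $\PP$-coalgebra over $\sB$. By Proposition~\ref{prop:lift}, $\res Y\simeq\phi_!X$ for a $\QQ$-coalgebra $X$. By (3) over $\sA$, we have $X\simeq\res E$ for a $\PP$-coalgebra $E$. Then $\res\phi_!E\simeq\res Y$, and (3) over $\sB$ gives $\phi_!E\simeq Y$. This is (4). Finally, (4) applied to $\pi$ and $T_\PP$ is (1). \qed

\section{Point-set models with strict counits and strict symmetries}

Here we prove Theorem~\ref{thm:B}. We first translate the criterion into the language of right modules, for which we refer to \cite{Fre09}.

\subsection{Finite resolutions by right modules}\label{sec:dual}
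A right $\QQ$-module is a module over the base $\sU(\QQ)^{\mathrm{op}}$. Day convolution is the usual tensor product of symmetric sequences. The representable modules are the powers $\QQ^{\otimes n}$, which we call \emph{cells of arity $n$}. The formula $N^\vee(n)=[N,\QQ^{\otimes n}]$ is a symmetric monoidal anti-equivalence between finite cell right $\QQ$-modules and finite cell $\sU(\QQ)$-modules. It sends $\QQ$ to $T_\QQ$.

A quasi-isomorphism $\eps\colon N\to\PP$ from a finite cell right $\QQ$-module induces a homotopy equivalence $N\circ_\QQ\PP\to\PP$. Its dual is a quasi-isomorphism $T_\PP\to\pi_!N^\vee$. Since duality exchanges algebras and coalgebras, we obtain the following test.

\begin{lemma}\label{lem:finite}
Suppose that $N$ is a $\PP$-algebra in finite cell right $\QQ$-modules, and that $\eps\colon N\to\PP$ is a quasi-isomorphism of $\PP$-algebras in right $\QQ$-modules. Then $\PP$ is Morita cofibrant. \qed
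\end{lemma}

\subsection{Strict counits}
Let $\PP$ be unitary. For $p\in\PP(n)$ and $S\subset\underline n$, write $p|_S\in\PP(S)$ for the result of inserting $u$ in the inputs outside $S$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Lift $u$ to a cycle $\tilde u\in\QQ(0)$. Let $N$ have one cell $\iota$ of arity $1$ and two cells $e,e'$ of arity $0$, with $d\iota=de=0$ and $de'=e-\iota\cdot\tilde u$. Define $\eps(\iota)=\mathrm{id}$, $\eps(e)=u$ and $\eps(e')=0$. The inclusion of the cell $\iota$ is a quasi-isomorphism $\QQ\to N$, so $\eps$ is a trivial fibration.

Inserting $e$ in the places outside $S$ identifies $N^{\otimes S}$ with a submodule of $N^{\otimes n}$ spanned by cells. We have $N^{\otimes S}\cap N^{\otimes S'}=N^{\otimes(S\cap S')}$. Let $\partial N^{\otimes n}$ be the sum of these submodules over $S\subsetneq\underline n$.

We construct an action $\hat p\colon N^{\otimes n}\to N$ of $\PP_{>0}$ which lifts the action on $\PP$, and such that $\hat p$ restricts to $\widehat{p|_S}$ on $N^{\otimes S}$, where $\hat u=e$. By the operad axioms, both properties pass to composites. It suffices to arrange them on the cells of $\PP_{>0}$, which we may order by increasing arity.

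Let $m$ be the next cell, of arity $n\geq2$. By induction the maps $\widehat{m|_S}$, for $S\subsetneq\underline n$, are defined and agree on intersections. They define a map $\partial N^{\otimes n}\to N$. Together with $m\circ\eps^{\otimes n}$ this gives an element of
\[
[\partial N^{\otimes n},N]\times_{[\partial N^{\otimes n},\PP]}[N^{\otimes n},\PP],
\]
whose boundary is the image of the cycle $\widehat{dm}$. By \eqref{eq:corner} it lifts to an element $\hat m\in[N^{\otimes n},N]$ with boundary $\widehat{dm}$.

The resulting action is compatible with all insertions of $u$, so it is an action of $\PP$. Lemma~\ref{lem:finite} applies.
\end{proof}

\begin{example}\label{ex:unitary}
The operad $\Ai^+$ of strictly unital $\Ai$-algebras is of this form. In general, every unitary operad $\PP$ receives a trivial fibration from a unitary operad $\widetilde\PP$ with $\widetilde\PP_{>0}$ a cell operad. This is the Reedy resolution of Fresse \cite[Part 2, Chapter 8]{Fre17}; see also \cite{Roig}. To construct it, put $M\PP(n)=\lim_{S\subsetneq\underline n}\PP(S)$. Attach cells $m$ of arity $n\geq2$, prescribing $dm$ and the $m|_S$, until each map $\widetilde\PP(n)\to\PP(n)\times_{M\PP(n)}M\widetilde\PP(n)$ is a trivial fibration. Induction over subsets shows that $\widetilde\PP\to\PP$ is then a trivial fibration.
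\end{example}

\subsection{Strict unary operations}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Put $R=\PP(1)$ and $R'=\QQ(1)$. The module $T_\QQ$ carries a right action of $R'$. Let $E=B(T_\QQ,R',R)$ be the two-sided bar construction. It is a cell module with a right $R$-action, built out of shifts of the free $R$-module $T_\QQ\otimes R$. Since $R'\to R$ is a quasi-isomorphism, the action map $\pi_!E=B(T_\PP,R',R)\to T_\PP$ is an $R$-linear trivial fibration. We extend the $R$-action on $E$, one arity at a time, to a $\PP$-coalgebra structure for which this map is a morphism.

Suppose that the operations of arity less than $n$ are defined and compose correctly within that range. Let $D\subset\PP(n)$ be the arity $n$ part of the submodule of $\PP_{\geq2}$ spanned by the cells of arity less than $n$. It is the span of the composites $p(p_1,\dots,p_r)$ with $2\leq r<n$, and in such a composite every $p_i$ has arity less than $n$. The submodule is free as a graded module. So there is a unique equivariant map $\Delta\colon D\to[E,E^{\otimes n}]$ satisfying
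\[
\Delta_{p(p_1,\dots,p_r)}=(\Delta_{p_1}\otimes\dots\otimes\Delta_{p_r})\,\Delta_p
\]
whenever $p$ is a cell. Expanding in cells shows that the formula holds for every $p$ of arity $2\leq r<n$. Hence $\Delta$ is a chain map, linear for the left action of $R$ and for the right action of $W=R^{\otimes n}\rtimes\Sy_n$.

It remains to extend $\Delta$ to a map of bimodules on $\PP(n)$ that lifts the structure of $T_\PP$. Put $F=\pi^*(T_\PP^{\otimes n})$. By adjunction, we must lift an $R$-linear map with source $E$ through
\[
[\PP(n),E^{\otimes n}]_W\longrightarrow[D,E^{\otimes n}]_W\times_{[D,F]_W}[\PP(n),F]_W ,
\]
where the complexes of $W$-linear maps are formed objectwise. The quotient $\PP(n)/D$ is a cell $W$-module and $E^{\otimes n}\to F$ is a trivial fibration. So the displayed map is a trivial fibration. As $E$ is built from free $R$-modules, the lift exists.
\end{proof}

\begin{example}
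Let a cocommutative dg bialgebra $H$ act on a reduced operad $\PP_0$, and assume that $\PP_0$ is a cell operad once the action is forgotten. Then $\overline{\PP}_0$ is a cell right $\PP_0$-module, with one cell for each cell of $\PP_0$. The semidirect product $\PP=\PP_0\rtimes H$ has $\PP_{\geq2}=\overline\PP_0\circ_{\PP_0}\PP$, so it is Morita cofibrant. For any reduced operad $\OO$ with an action of $H$ one can take $\PP_0=\Omega\B(\OO\otimes\EE_{>0})$, see \cite[\S4.6]{PRY}. The Batalin--Vilkovisky operad is the case where $\OO$ is the Gerstenhaber operad and $H$ is an exterior algebra on one generator.
\end{example}

\section{An obstruction to rectification}

We now work over the base $\kk$ and give a necessary condition for a reduced operad to be rectifiable.

\subsection{Partition rank}
A multilinear form on $U_1\times\dots\times U_n$, with $n\geq2$, has \emph{partition rank} at most $\rho$ if it is a sum of $\rho$ products $f\cdot g$, where $f$ and $g$ are multilinear forms in complementary non-empty sets of variables \cite{Nas}.

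For fixed $n$, the partition rank takes arbitrarily large values. Indeed, if each $U_i$ has dimension $d$, the forms of rank at most $\rho$ are covered by at most $2^{n\rho}$ polynomial maps from affine spaces of dimension at most $2\rho d^{n-1}$. For large $d$ these cannot cover a space of dimension $d^n$. This follows by counting dimensions if $\kk$ is infinite, and by counting points if $\kk$ is finite.

\subsection{The obstruction}
Let $\PP$ be reduced and $J\subset\overline\PP$ a dg right submodule. The trees whose root is labelled by an element of $J$ span a subcomplex $\B_J\PP\subset\B\PP$. Homology is taken in all arities together.

\begin{theorem}\label{thm:obs}
Let $\pi\colon\QQ\to\PP$ be a resolution by a reduced cell operad. Suppose that $J$ is finitely generated as a graded right module and that $H(\B_J\PP)\to H(\B\PP)$ has infinite rank. Then there is a $\QQ$-coalgebra $X$ with the following property: if a morphism of $\QQ$-coalgebras $Y\to X$ is surjective on homology, then $Y$ is not equivalent to a $\PP$-coalgebra. In particular, $\PP$ is not rectifiable.
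\end{theorem}

\begin{proof}
\emph{Step 1: cycles.} Put $J'=\pi^{-1}(J)$. The maps $\B_{J'}\QQ\to\B_J\PP$ and $\B\QQ\to\B\PP$ are trivial fibrations, as one sees by filtering by the number of vertices. So there are homogeneous cycles $z_j\in\B_{J'}\QQ(n_j)$, for $j\geq1$, whose classes in $H(\B\QQ)$ are linearly independent.

Fix a finite generating set $G$ of $J$. Cut each tree of $z_j$ above its root, and expand the image of the root label in terms of $G$. Up to permutations of inputs, this gives
\begin{equation}\label{eq:expand}
z_j=\sum(q;y_1,\dots,y_m),\qquad\pi(q)=\sum g(p_1,\dots,p_r).
\end{equation}
Here $g\in G$, $r\geq2$, and $y_i\in\B\QQ(S_i)$ for a partition of $\underline{n_j}$ into non-empty sets $S_i$. Let $b_j$ be the total number of terms $g(p_1,\dots,p_r)$ that occur.

Let $q_j\in\overline\QQ(n_j)$ label the one-vertex component of $z_j$, and let $\overline\QQ{}^2$ denote the decomposable operations. Since $\QQ$ is quasi-free, projection to one-vertex trees identifies $H(\B\QQ)$, in arities at least two, with a shift of $H(\overline\QQ/\overline\QQ{}^2)$. Hence the $q_j$ are linearly independent in $\overline\QQ/(\overline\QQ{}^2+d\overline\QQ)$. Complete them to a homogeneous basis and let $\lambda_j$ be the coordinate form of $q_j$. Each operation is killed by all but finitely many $\lambda_j$.

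\emph{Step 2: the coalgebra.} Choose finite-dimensional spaces $W_{j,1},\dots,W_{j,n_j}$ and a tensor $\theta_j\in W_{j,1}\otimes\dots\otimes W_{j,n_j}$ of partition rank greater than $jb_j$. Put $W_{j,1}$ in degree $|q_j|$ and the other spaces in degree $0$. Let
\[
X=\kk x\oplus\bigoplus_{j,i}W_{j,i},\qquad|x|=0,
\]
with zero differential. An operation $q\in\overline\QQ(n)$ acts by zero on the $W_{j,i}$, and
\[
\Delta_q(x)=\sum_{j:\,n_j=n}\ \sum_{\sigma\in\Sy_n}\lambda_j(q\sigma^{-1})\,\theta_j\sigma .
\]
The sum is finite and equivariant in $q$. Decomposable operations and boundaries act by zero, and so does any composite of two of the $\Delta_q$. Thus $X$ is a $\QQ$-coalgebra.

\emph{Step 3: Massey products.} Fix $j$, and write $n=n_j$, $U_i=W_{j,i}^*$ and $U_S=\bigotimes_{i\in S}U_i$. Let $U=\bigoplus_iU_i$. The cobar construction of the cofree conilpotent coalgebra $\B\QQ(U)$ is a quasi-free $\QQ$-algebra \cite[\S11.2]{LV}. Let $\Gamma$ be its subalgebra generated by the spaces $\B\QQ(S)\otimes U_S$ for $\emptyset\neq S\subsetneq\underline n$. It is closed under the differential, and filtering by $|S|$ shows that it is cofibrant. For $u=u_1\otimes\dots\otimes u_n$, the element
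\[
\zeta(u)=d(z_j\otimes u)=\sum\pm\,q(y_1\otimes u_{S_1},\dots,y_m\otimes u_{S_m})
\]
is a cycle of $\Gamma$.

Send each $U_i$ to its copy in the dual algebra $X^*$, and send the other generators of $\Gamma$ to zero. In $X^*$, every operation of $\overline\QQ(S)$ vanishes on $U_S$ when $2\leq|S|<n$. So this defines a map of dg algebras $a\colon\Gamma\to X^*$. Only the one-vertex component of $z_j$ contributes to $a\zeta(u)$, and therefore
\begin{equation}\label{eq:massey}
\langle a\zeta(u),x\rangle=\pm\,\theta_j(u).
\end{equation}

\emph{Step 4: the contradiction.} Suppose that $Y\to X$ is surjective on homology and that $Y$ is equivalent to a $\PP$-coalgebra $C$. By Proposition~\ref{prop:lift} there is a zigzag of quasi-isomorphisms between them. Choose a cycle $c\in C$ whose class is carried to that of $x$. Choose $\rho$ such that $\Delta_g(c)$ is a sum of at most $\rho$ elementary tensors for every $g\in G$. Both choices are independent of $j$.

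Dualizing gives a zigzag of quasi-isomorphisms of $\QQ$-algebras between $Y^*$ and $C^*$. In the semi-model category of $\QQ$-algebras \cite[\S12.3]{Fre09}, the algebra $\Gamma$ is cofibrant and every object is fibrant. So the composite $\Gamma\to X^*\to Y^*$ can be carried along the zigzag to a map $a'\colon\Gamma\to C^*$ with the same effect on homology. By \eqref{eq:massey}, $\langle a'\zeta(u),c\rangle=\pm\theta_j(u)$.

Now $\QQ$ acts on $C^*$ through $\PP$. By \eqref{eq:expand}, the form $\langle a'\zeta(u),c\rangle$ is a sum of $b_j$ terms
\[
\pm\langle\beta_1(u_{T_1})\otimes\dots\otimes\beta_r(u_{T_r}),\Delta_g(c)\rangle ,
\]
where $T_1,\dots,T_r$ is a partition of $\underline n$ into $r\geq2$ non-empty sets and $\beta_i\colon U_{T_i}\to C^*$ is linear. Each term has partition rank at most $\rho$. Hence $\theta_j$ has partition rank at most $\rho b_j$, which is false for $j\geq\rho$.
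\end{proof}

\subsection{Operads containing an associative product}

\begin{corollary}\label{cor:BE}
Let $\PP$ be reduced or unitary, and suppose that the canonical map $\As\to\Com$ of reduced operads factors through $\PP_{>0}$. Then $\PP$ is not rectifiable. This applies to the Barratt--Eccles operad, to its $\mathbb E_n$-suboperads, and to the surjection operad \cite{BF}.
\end{corollary}

\begin{proof}
Let $J\subset\PP_{\geq2}$ be generated by the associative product. The signed sum of all planar binary trees with $n$ leaves is a cycle of $\B\As(n)$, and it maps into $\B_J\PP_{>0}$. Its image in $\B\Com(n)$ is a signed sum of distinct leaf-labelled trees. This image lies in the top degree, so it is not a boundary. Thus Theorem~\ref{thm:obs} applies to $\PP_{>0}$, which settles the reduced case.

In the unitary case, take $\widetilde\PP$ as in Example~\ref{ex:unitary}, and let $X$ be the $\widetilde\PP_{>0}$-coalgebra given by Theorem~\ref{thm:obs}. We make $X_+=\kk1\oplus X$ into a $\widetilde\PP$-coalgebra. If $p|_\emptyset=\alpha u$, put $\Delta_p(1)=\alpha1^{\otimes n}$. On $X$, let $p$ act by $\sum_{S\neq\emptyset}\Delta_{p|_S}$, with $1$ inserted outside $S$. The projection $X_+\to X$ is a morphism of $\widetilde\PP_{>0}$-coalgebras.

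Factor $\widetilde\PP_{>0}\to\widetilde\PP$ as a relative cell complex $\widetilde\PP_{>0}\to\QQ$ followed by a trivial fibration. Then $\QQ$ is a cofibrant resolution of $\PP$. If the $\QQ$-coalgebra $X_+$ were equivalent to a $\PP$-coalgebra, restriction to $\widetilde\PP_{>0}$ would contradict the choice of $X$.
\end{proof}

\section{Point-set models over monomial operads}

This section proves Theorem~\ref{thm:C}. Operads and right modules are planar, and $\QQ\to\PP$ is a resolution by a reduced planar cell operad.

\subsection{Essential monomials}
Let $G$ be a set of homogeneous generators of arity at least two. A \emph{monomial} is a planar tree with vertices labelled in $G$; the trivial tree is allowed. We write $s\leq t$, and call $s$ a \emph{prefix} of $t$, if $t$ is obtained by grafting monomials on the leaves of $s$. Fix a set of \emph{relations}: monomials with at least two vertices, none contained in another. The quotient operad $\PP$ has zero differential. It has a basis of \emph{normal} monomials, those containing no relation. The right module $t\PP$ is spanned by the normal monomials with prefix $t$; it is zero if $t$ is not normal.

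In arities at least two we have $\B\PP=\bigoplus_\tau B_\tau$, summed over the non-trivial monomials, as in \cite{DK,IV}. A basis of $B_\tau$ is given by the ways of cutting $\tau$ into normal pieces. We record a basis element by its set of uncut internal edges, and the differential adds an edge to this set. The monomial $\tau$ is \emph{essential} if $H(B_\tau)\neq0$. Every relation is essential, because its basis consists of all proper subsets of its internal edges, so that its Euler characteristic is $\pm1$.

\begin{example}
If all relations are quadratic, a monomial is essential exactly when each of its internal edges is a relation. Draw an arrow $\mu\to\nu$ for each relation $\mu\circ_i\nu$. Theorem~\ref{thm:C} says that $\PP$ is rectifiable if and only if finitely many directed paths start at each generator. For finite $G$, this means that there is no oriented cycle. So the relation $\mu\circ_1\nu=0$ gives a rectifiable operad and $\mu\circ_1\mu=0$ does not. The cubic relation $\mu\circ_1(\mu\circ_1\nu)=0$ gives a rectifiable operad, since two of its occurrences never share a vertex.
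\end{example}

In Theorem~\ref{thm:C}, (2) implies (1) by Theorem~\ref{thm:A}. For a generator $\mu$, the complex $\B_{\mu\PP}\PP$ is the direct summand of $\B\PP$ formed by the $B_\tau$ with root $\mu$. So (1) implies (3) by Theorem~\ref{thm:obs}. \emph{From now on we assume (3)}, and we prove (2).

\subsection{Finite resolutions of principal ideals}
Call a right $\QQ$-module $L$ with $L(0)=0$ \emph{perfect} if its derived indecomposables have finite-dimensional total homology. They are computed by the twisted composite $L\circ\B\QQ$, or by $L\circ\B\PP$ if $L$ is a $\PP$-module. Perfect modules satisfy two out of three in short exact sequences.

A map $L'\to L$ of such modules with perfect cone becomes a quasi-isomorphism after attaching finitely many cells to $L'$. To see this, attach cells arity by arity, along a basis of the homology of the current cone in that arity. Since $\QQ$ is reduced, the differential is decomposable modulo $L'$. The new cells therefore form a basis of the homology of the derived indecomposables of the original cone.

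\begin{lemma}\label{lem:perfect}
For every normal monomial $t$, the module $t\PP$ is perfect.
\end{lemma}

\begin{proof}
This is clear for the trivial tree. Otherwise, let $I$ be the set of internal edges of $t$. For $\tau\geq t$ and disjoint subsets $A,S\subset I$, let $B_\tau^{A,S}$ be the subquotient of $B_\tau$ spanned by the edge sets that contain $A$ and avoid $S$. Up to a shift,
\[
t\PP\circ\B\PP=\bigoplus_{\tau\geq t}B_\tau^{I,\emptyset}.
\]
For $e\in I\setminus(A\cup S)$ there is a short exact sequence
\[
0\longrightarrow B_\tau^{A\cup\{e\},S}\longrightarrow B_\tau^{A,S}\longrightarrow B_\tau^{A,S\cup\{e\}}\longrightarrow0 .
\]
So if $B_\tau^{I,\emptyset}$ has non-zero homology, then so does $B_\tau^{\emptyset,S}$ for some $S\subset I$. This last complex is the tensor product of the complexes $B_{\tau'}$, where $\tau'$ runs over the pieces obtained by cutting $\tau$ along $S$. All these pieces must be essential, and each is rooted at a vertex of $t$. By (3), only finitely many $\tau$ are possible. Each $B_\tau$ is finite-dimensional, which finishes the proof.
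\end{proof}

Let $\Lambda$ be the poset of pairs $\omega=(F,h)$, where $F\subset G$ is finite and $h\in\mathbb N$. For a monomial $t$, let $t|_\omega$ be its largest prefix with labels in $F$ and height at most $h$. Let $\Sigma_\omega$ be the finite poset of normal monomials $s$ with $s|_\omega=s$.

\begin{lemma}\label{lem:labelled}
For each $\omega$ there is a finite cell right $\QQ$-module $N^\omega$, with cells labelled by elements of $\Sigma_\omega$, and a map $\eps\colon N^\omega\to\PP$ with the following property. For every $s\in\Sigma_\omega$, the cells with label $\geq s$ span a dg submodule $N_s^\omega$, and $\eps$ restricts to a trivial fibration $N_s^\omega\to s\PP$.
\end{lemma}

\begin{proof}
Let $\PP_s$ be the quotient of $s\PP$ by the submodule $\sum_{s'>s}s'\PP$, where $s'\in\Sigma_\omega$. It has a basis of the normal monomials $t$ with $t|_\omega=s$. The module $s\PP$ has a finite filtration with quotients $\PP_{s'}$, for $s'\geq s$. By Lemma~\ref{lem:perfect} and descending induction, every $\PP_s$ is perfect.

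We construct the cells by descending induction on their label, so that those with label exactly $s$ form a subquotient mapping quasi-isomorphically to $\PP_s$. Suppose this is done for all labels greater than $s$. Filtering by labels shows that these cells span a module $N_{>s}$ which maps quasi-isomorphically to $\sum_{s'>s}s'\PP$. So the cone of $N_{>s}\to s\PP$ is quasi-isomorphic to $\PP_s$, and is perfect. Attach finitely many cells to $N_{>s}$ to obtain a quasi-isomorphism, and label them $s$. The map is surjective because $s\PP$ has zero differential.
\end{proof}

We extend the notation to all monomials $t$. If $t$ is normal, put $N_t^\omega=N^\omega_{t|_\omega}$. If it is not, put $N_t^\omega=0$. In both cases
\begin{equation}\label{eq:carrier}
\eps|_{N_t^\omega}\text{ has acyclic kernel, and its image contains }t\PP .
\end{equation}

Only finitely many relations have a given root $\mu$. Choose $\omega_\mu\in\Lambda$ such that $\tau|_{\omega_\mu}=\tau$ for each such relation $\tau$. Define an order-preserving map $\beta_\mu\colon\Lambda\to\Lambda$ by $\beta_\mu\omega=\omega\vee\omega_\mu$.

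\begin{lemma}\label{lem:mono}
Let $\mu$ be a generator of arity $r$. Let $s_i,t_i$ be normal monomials with $s_i\geq t_i|_{\beta_\mu\omega}$ for $1\leq i\leq r$. Then $N^\omega_{\mu(s_1,\dots,s_r)}\subset N^\omega_{\mu(t_1,\dots,t_r)}$.
\end{lemma}

\begin{proof}
Put $s=\mu(s_1,\dots,s_r)$ and $t=\mu(t_1,\dots,t_r)$. If $s$ is not normal, there is nothing to prove. If $t$ is not normal, it has a relation as a prefix. The branches of this relation are prefixes of the $t_i|_{\beta_\mu\omega}$, so $s$ is not normal either. If both are normal, then $s|_\omega\geq t|_\omega$.
\end{proof}

\subsection{Gluing the resolutions}
We write $\Lambda$ also for the nerve of this poset. It is contractible, since there is a least element. We write $C_*$ and $C^*$ for normalized chains and cochains. For a non-degenerate simplex $\sigma=(\omega_0<\dots<\omega_k)$, put $N^\sigma=N^{\omega_0}$ and $N^\sigma_t=N^{\omega_0}_t$. For a finite simplicial subset $K\subset\Lambda$, put
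\[
N(K)=\bigoplus_{\sigma\in K}N^\sigma[-\dim\sigma],\qquad\eps\colon N(K)\longrightarrow C^*(K)\otimes\PP ,
\]
where $\eps$ is the sum of the maps of Lemma~\ref{lem:labelled}. We identify a simplex with the simplicial subset that it generates.

\begin{lemma}\label{lem:diff}
There are maps $N^{\sigma'}\to N^\sigma$, for the proper faces $\sigma'$ of each $\sigma$, with the following properties. Together with the internal differentials, they make every $N(K)$ a finite cell module and $\eps$ a chain map. They send $N_t^{\sigma'}$ into $N_t^\sigma$ for every monomial $t$.
\end{lemma}

\begin{proof}
Note first a consequence of the last property. If all vertices of $K$ are $\geq\omega$, and a cell with label $s'$ occurs in the boundary of a cell of $N(K)$ with label $s$, then
\begin{equation}\label{eq:labels}
s'\geq s|_\omega .
\end{equation}

We argue by induction on $k=\dim\sigma$. The maps into $N^\sigma$ must form a chain map $N(\partial\sigma)\to N^\sigma[1-k]$ that lifts the composite
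\[
N(\partial\sigma)\longrightarrow C^*(\partial\sigma)\otimes\PP\longrightarrow\PP[1-k],
\]
where the second arrow evaluates on the boundary of $\sigma$. We define the lift cell by cell, sending a cell with label $s$ into $N_s^\sigma$. By \eqref{eq:labels} with $\omega=\omega_0$, the boundary of such a cell has already been sent into $N_s^\sigma$. The prescribed image of the cell in $\PP$ lies in $s\PP$. So a suitable value exists by \eqref{eq:carrier}.

If $t$ is normal, $N^{\sigma'}_t$ is spanned by cells whose labels satisfy $s\geq t|_{\omega_0}$, and for these $N_s^\sigma\subset N_t^\sigma$. This gives the last property. Ordering the simplices by decreasing dimension exhibits $N(K)$ as a cell module.
\end{proof}

Let a generator $\mu$ of arity $r$ act on $C_*(\Lambda)$ by the $r$-fold Alexander--Whitney diagonal, followed by $(\beta_\mu)_*^{\otimes r}$. Combining the dual of this map with composition in $\PP$ gives chain maps
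\[
\mu\colon\bigl(C^*(\beta_\mu K)\otimes\PP\bigr)^{\otimes r}\longrightarrow C^*(K)\otimes\PP .
\]

\begin{lemma}\label{lem:ops}
These maps lift along $\eps$ to chain maps of right modules $\hat\mu\colon N(\beta_\mu K)^{\otimes r}\to N(K)$, compatible with the projections induced by inclusions $K'\subset K$. If $c_1,\dots,c_r$ are cells with labels $s_1,\dots,s_r$, then the $\sigma$-component of $\hat\mu(c_1\otimes\dots\otimes c_r)$ lies in $N^\sigma_{\mu(s_1,\dots,s_r)}$.
\end{lemma}

\begin{proof}
We define the $\sigma$-component $\hat\mu_\sigma\colon N(\beta_\mu\sigma)^{\otimes r}\to N^\sigma$ by induction on $\dim\sigma$, and then cell by cell. Let $c=c_1\otimes\dots\otimes c_r$ be the next cell, and put $t=\mu(s_1,\dots,s_r)$.

The condition that $\hat\mu$ be a chain map prescribes the internal differential $b$ of $\hat\mu_\sigma(c)$. Up to signs, $b$ is the sum of $\hat\mu_\sigma(dc)$ and of the images in $N^\sigma$ of the $\hat\mu_{\sigma'}(c)$, for the proper faces $\sigma'$. The first term lies in $N_t^\sigma$, by \eqref{eq:labels} with $\omega=\beta_\mu\omega_0$ and by Lemma~\ref{lem:mono}. The other terms lie in $N_t^\sigma$ by Lemma~\ref{lem:diff}. The conditions already arranged show that $db=0$ and $\eps(b)=0$.

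The lifting condition prescribes $\eps\hat\mu_\sigma(c)$. This element lies in $\mu(s_1\PP,\dots,s_r\PP)\subset t\PP$. By \eqref{eq:carrier}, some element of $N_t^\sigma$ has this image and has differential $b$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:C}}
For a monomial $t$, let $\hat t$ be the corresponding composite of the maps $\hat\mu$. We claim that the $\sigma$-component of $\hat t$ takes values in $N_t^\sigma$. This is clear for the trivial tree. Let $t=\mu(t_1,\dots,t_r)$. If some $t_i$ is not normal, then $\hat t_i=0$ by induction. Otherwise, the values of $\hat t_i$ in $N(\beta_\mu\sigma)$ lie in the span of cells with labels $s_i\geq t_i|_{\beta_\mu\omega_0}$. Lemmas~\ref{lem:ops} and~\ref{lem:mono} then give the claim. In particular, $\hat t=0$ for every relation $t$.

Now dualize as in \S\ref{sec:dual}, and put $E=\colim_KN(K)^\vee$. Ordering the simplices by increasing dimension shows that $E$ is a cell module over $\sU(\QQ)$. The duals of the maps $\hat\mu$ make it a $\PP$-coalgebra. The maps $\eps$ and the augmentation of $C_*(\Lambda)$ give
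\[
T_\PP\longleftarrow C_*(\Lambda)\otimes T_\PP\longrightarrow\pi_!E .
\]
Each generator acts diagonally on the middle term. A relation is a single monomial and acts by zero on $T_\PP$, so the middle term is a $\PP$-coalgebra. Both arrows commute with the generators. The left arrow is a quasi-isomorphism because $\Lambda$ is contractible. The right arrow is one because, after filtering by simplices, it becomes a sum of shifts of the quasi-isomorphisms $T_\PP\to\pi_!(N^\sigma)^\vee$. Hence $\PP$ is Morita cofibrant. \qed

\section{Counterexamples over a single field}

We finish with the three parts of Theorem~\ref{thm:D}.

\subsection{A finite resolution is not enough}
Let $\PP$ be the planar operad with binary generators $\mu,\nu$ of degree zero and the relation $\mu\circ_1\nu=\mu\circ_2\nu$. Let $\QQ$ have cells $\mu,\nu,h$, with $dh=\mu\circ_1\nu-\mu\circ_2\nu$.

To see that $\QQ$ resolves $\PP$, assign to a tree the binary tree obtained by replacing each $h$ with $\mu\circ_1\nu$. Filter by the sum, over the vertices of this binary tree, of the number of leaves above the left input. In the associated graded operad, $dh=\mu\circ_1\nu$. Distinct occurrences of $\mu\circ_1\nu$ are disjoint, so its homology is concentrated in degree zero. The filtration is finite in each arity, so $H(\QQ)=H_0(\QQ)=\PP$.

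\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
Let $Y$ be a $\QQ$-coalgebra and $\varphi\colon Y\to\kk$ a chain map. Put $t_R=(1\otimes\varphi)\Delta_\nu$ and $t_L=(\varphi\otimes1)\Delta_\nu$. Let $F(Y,\varphi)$ be the mapping fibre of the endomorphism $t_R\otimes1-1\otimes t_L$ of $Y\otimes Y$. It is a $\kk[t]$-module through $t_R\otimes1$. The formula for $dh$ gives a chain map
\[
\kappa\colon Y\longrightarrow F(Y,\varphi),\qquad\kappa(y)=\bigl(\Delta_\mu y,\ \pm(1\otimes\varphi\otimes1)\Delta_hy\bigr).
\]
This is natural in the pair $(Y,\varphi)$, and $F$ preserves quasi-isomorphisms.

Suppose that $Y$ is a $\PP$-coalgebra. Write $\Delta_\mu y=\sum a_i\otimes b_i$ with the $b_i$ linearly independent. The equation $(t_R\otimes1)\Delta_\mu y=(1\otimes t_L)\Delta_\mu y$ shows that the span of the $a_i$ is stable under $t_R$. Hence $\kappa(y)=(\Delta_\mu y,0)$ is a torsion element.

Now let $X=\kk z\oplus\kk w\oplus\kk[t]m\oplus\kk[t]n$, with zero differential, $|z|=-1$, and the rest in degree zero. Put
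\[
\Delta_\nu(t^im)=t^{i+1}m\otimes w,\qquad\Delta_\nu(t^in)=w\otimes t^{i+1}n,\qquad\Delta_h(z)=m\otimes w\otimes n .
\]
All other values of the generators on this basis are zero. Since $\Delta_\mu=0$, this is a $\QQ$-coalgebra. Let $\varphi$ be the coordinate of $w$. The class of $\kappa(z)$ generates the summand $\kk[t]m\otimes_{\kk[t]}\kk[t]n$ of $H(F(X,\varphi))$, so it is not torsion.

Suppose that $X$ is equivalent to a $\PP$-coalgebra $C$. Choose an injective quasi-isomorphism $X\to X'$ with $X'$ fibrant. Then there is a quasi-isomorphism of $\QQ$-coalgebras $C\to X'$. Extend $\varphi$ to a chain map on $X'$ and restrict it to $C$. By naturality, the class of $\kappa(z)$ is torsion, a contradiction.
\end{proof}

\subsection{Rectifiability and finite-dimensional representations}
For a unital associative algebra $R$, let $\PP_R$ be the planar operad whose algebras are unital associative algebras $A$ with a unital homomorphism $R\to A$. It is finitely presented when $R$ is.

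\begin{proposition}\label{prop:PR}
The operad $\PP_R$ is rectifiable if and only if $R$ has no non-zero finite-dimensional module.
\end{proposition}

\begin{proof}
Suppose that $R$ has no such module. The homology $H$ of a coalgebra over $\PP_R$, or over a resolution of $\PP_R$, is a counital coassociative coalgebra with a homomorphism $R\to H^*$. The algebra $H^*$ acts on $H$ by $f\cdot a=(f\otimes1)\Delta a$, and every element generates a finite-dimensional submodule. So $H=0$. In both categories every morphism is a quasi-isomorphism and there is an initial object. Both localizations are therefore contractible.

Conversely, let $V\neq0$ be a finite-dimensional $R$-module. Then $D=\mathrm{End}(V)^*$ is a $\PP_R$-coalgebra. As in Corollary~\ref{cor:BE}, Theorem~\ref{thm:obs} applies to $\Ai\to\As$. Let $X$ be the resulting $\Ai$-coalgebra, and $X_+$ the $\Ai^+$-coalgebra obtained by adjoining a counit. Then $Y=D\otimes X_+$ is a coalgebra over the aritywise tensor product of planar operads $\PP_R\otimes\Ai^+$, and this operad maps to $\PP_R$ by a trivial fibration.

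The iterated products in $\PP_R$ define a map $\Ai\to\PP_R\otimes\Ai^+$. Factor it as a relative cell complex $\Ai\to\QQ$ followed by a trivial fibration. Then $\QQ$ is a cofibrant resolution of $\PP_R$, and $Y$ is a $\QQ$-coalgebra. Evaluation at $\mathrm{id}_V$ is a surjective map of coalgebras $D\to\kk$. It gives a morphism of $\Ai$-coalgebras $Y\to X_+\to X$ which is surjective on homology. If $Y$ were equivalent to a $\PP_R$-coalgebra, its restriction to $\Ai$ would be equivalent to an $\As$-coalgebra. This contradicts the choice of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
Take $R=\mathbb K=\kk(t)$. By Proposition~\ref{prop:PR}, $\PP_R$ is rectifiable over $\kk$. Rectifiability over the base $\mathbb K$ is the same as rectifiability of the operad $\PP_{R\otimes\mathbb K}$ over the field $\mathbb K$. This fails, because $R\otimes\mathbb K$ has a module of dimension one over $\mathbb K$. By Theorem~\ref{thm:A}, $\PP_R$ is not Morita cofibrant.
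\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(3)]
Bridson and Wilton \cite{BW} proved that no algorithm decides whether a finitely presented group has a non-trivial finite quotient. Given a finitely presented group $\Pi$ with generators $g_1,\dots,g_m$, form the finitely presented algebra
\[
R=\mathbb Q[\Pi]\langle a_1,\dots,a_m\rangle\Big/\Bigl(\sum_ia_i(g_i-1)=1\Bigr).
\]
The group $\Pi$ acts non-trivially on any non-zero $R$-module. If this module is finite-dimensional, then $\Pi$ has a non-trivial finite quotient, since finitely generated linear groups are residually finite by Malcev's theorem.

Conversely, a non-trivial finite quotient of $\Pi$ has a finite-dimensional rational representation $V\neq0$ without invariant vectors. The map $V\to V^m$ with components $g_i-1$ is then injective. The components of a left inverse define operators $a_i$ that make $V$ an $R$-module. By Proposition~\ref{prop:PR}, the operad $\PP_R$ is rectifiable exactly when $\Pi$ has no non-trivial finite quotient.
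\end{proof}

\end{document}
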